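\documentclass[12pt,leqno]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{condition}{Condition}[section]
\newcommand{\dv}{\operatorname{div}}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\p}{\partial}
\newcommand{\tph}{\widetilde\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\bn}[1]{\langle #1\rangle}

\begin{document}
\title[Carleman estimate for the Kelvin--Voigt model]{A boundary layer proof of the Carleman estimate for the Kelvin--Voigt model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the Carleman estimate of Imanuvilov and Yamamoto for the Kelvin--Voigt system with data on a part of the boundary. The usual loss of a half power of the large parameter does not occur in a thin layer along the unobserved boundary. The unknown traces can therefore be estimated by freezing coefficients and solving an ordinary differential equation, with no pseudodifferential calculus. The proof also removes a restriction on the tangential derivatives of the weight and one of the observation terms.
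\end{abstract}
\maketitle

\section{Introduction and main results}

Fix $T>0$ and a bounded domain $\Omega\subset\R^n$ with smooth boundary and outward unit normal $\nu$. Time is denoted by $t$ and position by $x$. The operators $\nabla$, $\dv$, $\Delta$ act on $x$ only. Put
\[
Q=(-T,T)\times\Omega,\qquad \Sigma=(-T,T)\times\p\Omega .
\]
In the Kelvin--Voigt model, the displacement $w$ of a viscoelastic body under a force $F$ obeys
\[
\rho\,\p_t^2w=L_{\lambda,\mu}\p_tw+L_{\tilde\lambda,\tilde\mu}w+F,\qquad
L_{\lambda,\mu}w=\dv\big(\lambda(\dv w)I+\mu(\nabla w+\nabla w^T)\big).
\]
The model is used for soft tissue, and Carleman estimates for it serve to recover sources and coefficients from boundary measurements; see \cite{IY}. If $w$ vanishes on $\Sigma$ and at $t=0$, the velocity $u=\p_tw$ solves
\[
Pu:=\rho\,\p_tu-L_{\lambda,\mu}u-\int_0^tL_{\tilde\lambda,\tilde\mu}\,u(t',\cdot)\,dt'=F\ \text{ in }Q,
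\qquad u|_\Sigma=0. \tag{1.1}
\]
The coefficients $\tilde\lambda,\tilde\mu$ may depend on $(t,x,t')$. We assume
\[
\rho,\lambda,\mu\in C^2(\overline Q),\quad \rho,\ \mu,\ \lambda+2\mu>0\text{ on }\overline Q,\quad
\tilde\lambda,\tilde\mu\in C^2(\overline Q\times[-T,T]). \tag{1.2}
\]

A Carleman estimate for (1.1) with partial boundary data meets two obstacles.
\begin{itemize}
\item The divergence and the rotation of $u$ solve heat equations, but their boundary values are unknown where nothing is measured.
\item The memory term has the same spatial order as the principal part.
\end{itemize}

The estimate is due to Imanuvilov and Yamamoto \cite[Theorem 1.1]{IY}, who apply it to two inverse source problems. Their proof, the only one we know, continues their work on hyperbolic Lam\'e systems \cite{IY05,IY20}. It factorizes the conjugated operators microlocally, uses G\aa rding's inequality and a symbolic calculus of limited smoothness, and studies boundary quadratic forms in several frequency regions. Among recent related papers, \cite{ALZ} treats a scalar Kelvin--Voigt equation, and \cite{S} treats the hyperbolic Lam\'e system with observation near the whole boundary.

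Our proof uses Carleman estimates only for functions with zero Cauchy data, so no boundary forms arise. The skew part of the conjugated heat operator is a vector field transversal to the unobserved boundary. One more integration by parts then gives an estimate \emph{without loss} in a layer whose width is the inverse of the large parameter. Only this layer is needed to estimate the traces, so the errors made in freezing the coefficients can be absorbed.

Several ingredients are borrowed. From \cite{IY} we keep the passage to divergence and rotation (see also \cite{AITY,EINT}), the change of unknown that removes the memory (which goes back to \cite{CLY}), and the recovery of $u$ by an elliptic Carleman estimate. The splitting into symmetric and skew parts is classical \cite{H,FI}, and the weighted Volterra inequality belongs to the method of \cite{BK}. Our localization scale is that of \cite[Chapter VIII]{H}; see \cite{FVW} for its use in place of pseudodifferential operators. The role of Lopatinskii conditions in Carleman estimates is explained in \cite{T,BL}. A smaller weight that agrees with the given one on the boundary is used for the Stokes system in \cite{FGIP}, where the weight is constant on $\p\Omega$. Gains obtained by convexifying a weight, as in \cite{KT}, are akin to our layer estimate.

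We turn to the statement. Let $\Gamma_0\subset\p\Omega$ be relatively open, and put $\Sigma_0=(-T,T)\times\Gamma_0$ and $\widetilde\Sigma=\Sigma\setminus\Sigma_0$. Data are given on $\widetilde\Sigma$ only. For a parameter $s\ge1$ set
\[
\tph(t)=(T^2-t^2)^{-3},\qquad \tau=s\tph(t),\qquad a=\mu/\rho,\qquad b=(\lambda+2\mu)/\rho .
\]

\begin{condition}
The functions $\varphi,\nabla\varphi,\nabla^2\varphi$ are continuous on $(-T,T)\times\overline\Omega$, $\varphi$ is locally Lipschitz in $t$, and there are $c,C>0$ such that:
\begin{enumerate}
\item[(i)] $\varphi<0$, \ $|\nabla\varphi|\ge c\tph$, \ $|\varphi|+|\nabla\varphi|+|\nabla^2\varphi|\le C\tph$, \ $|\p_t\varphi|\le C\tph^{4/3}$;
\item[(ii)] for $\beta\in\{a,b\}$ and all unit vectors $e$, with $N=\nabla\varphi/|\nabla\varphi|$,
\[
\nabla^2\varphi(e,e)+\nabla^2\varphi(N,N)+(e\cdot\nabla\log\beta)(e\cdot\nabla\varphi)\ge c\tph ;
\]
\item[(iii)] $\p_\nu\varphi\le-c\tph$ on $(-T,T)\times\overline{\Gamma_0}$;
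\item[(iv)] unless $\tilde\lambda=\tilde\mu=0$, for each $x\in\overline\Omega$ the function $\varphi(\cdot,x)$ increases strictly on $(-T,0]$ and decreases strictly on $[0,T)$.
\end{enumerate}
\end{condition}

Write $\rot u=(\p_ju_k-\p_ku_j)_{j<k}$ and $Du=(\dv u,\rot u)$. In $\p^\alpha=\p_t^{\alpha_0}\p_x^{\alpha'}$ a time derivative counts twice: $|\alpha|=2\alpha_0+|\alpha'|$. Let $H^{p/2,p}=L^2_tH^p_x\cap H^{p/2}_tL^2_x$. For $\Sigma'\in\{\Sigma,\Sigma_0,\widetilde\Sigma\}$ define
\begin{gather*}
\|w\|_k^2=\sum_{|\alpha|\le k}\int_Q\tau^{2(k-|\alpha|)}|\p^\alpha w|^2e^{2s\varphi},\\
\bn{g}_{p,\Sigma'}^2=\|e^{s\varphi}g\|^2_{H^{p/2,p}(\Sigma')}+\|\tau^pe^{s\varphi}g\|^2_{L^2(\Sigma')},\\
X_{\Sigma'}(u)=\bn{\p_\nu u}_{3/2,\Sigma'}+\bn{\p_\nu^2u}_{1/2,\Sigma'} .
\end{gather*}

\begin{theorem}
Assume (1.2) and Condition 1.1. There are $s_0,C>0$ such that, for $s\ge s_0$, every solution of (1.1) with $u\in L^2(-T,T;H^3(\Omega))$ and $\p_tu\in L^2(-T,T;H^1(\Omega))$ satisfies
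\[
\|\tau^{-1}u\|_3+\|\tau^{-1/2}Du\|_2+X_\Sigma(u)
\le C\big(\|F\|_0+\|DF\|_0+\bn{F}_{1/2,\Sigma}+X_{\widetilde\Sigma}(u)\big). \tag{1.3}
\]
\end{theorem}

\noindent{\bf Comparison with \cite{IY}.} In our notation, the conclusion of \cite[Theorem 1.1]{IY} is
\begin{multline*}
\|\tau^{-1}u\|_3+\|\tau^{1/2}Du\|_1+X_{\Sigma_0}(u)\\
\le C\big(\|F\|_0+\|DF\|_0+\bn{\tau^{1/2}F}_{1/2,\Sigma}+X_{\widetilde\Sigma}(u)
+\|\tph e^{s\varphi}\p_t\p_\nu u\|_{L^2(\widetilde\Sigma)}\big).
\end{multline*}
This follows from (1.3), since $\bn{F}_{1/2,\Sigma}\le C\bn{\tau^{1/2}F}_{1/2,\Sigma}$ by Lemma 5.1(b).

The hypotheses of \cite{IY} imply ours. Apart from (ii) and the lower bound for $|\nabla\varphi|$, Condition 1.1 is contained in \cite[(1.13), (1.15)--(1.19)]{IY}. The rest follows from the pseudoconvexity condition \cite[Condition 1.1]{IY}. Indeed, divide its symbol by $\rho$ to get $p=i\xi_0+\beta\sum_j(\xi_j+is\p_j\varphi)^2$. The condition requires $s^{-1}\operatorname{Im}\{\bar p,p\}\ge c\tph\tau^2$ where $p=0$, that is, where $\xi=s|\nabla\varphi|e$ with $|e|=1$ and $\xi_0=-2\beta s\,\xi\cdot\nabla\varphi$. At such points $s^{-1}\operatorname{Im}\{\bar p,p\}$ equals $8\beta^2s^2|\nabla\varphi|^2$ times the left side of (ii). That left side and $|\nabla\varphi|$ are $O(\tph)$, so both lower bounds follow. The restriction \cite[(1.14)]{IY} on tangential derivatives and \cite[Condition 1.2]{IY} are not assumed here.

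This comparison reads \cite{IY} with two conventions. Since $\varphi$ blows up at $t=\pm T$, its regularity is understood on $(-T,T)\times\overline\Omega$. Also, the Poisson bracket is taken in $(x,\xi)$, which is its principal part for the parabolic scaling. If the $(t,\xi_0)$ term were kept at the normalization used there, the condition would force $\p_t|\nabla\varphi|^2+C|\nabla\varphi|^2\ge c\tph^2$, which is impossible near $t=-T$.

\medskip
\noindent{\bf Example of a weight.} Let $\psi\in C^2(\overline\Omega)$ have no critical points, with $\p_\nu\psi<0$ on $\overline{\Gamma_0}$. For large $\gamma$, the function $\varphi=(e^{\gamma\psi}-e^{2\gamma\|\psi\|_\infty})\tph$ satisfies Condition 1.1, because the left side of (ii) is at least $\tph e^{\gamma\psi}(\gamma^2|\nabla\psi|^2-C\gamma)$. Here $\psi$ need not be constant on $\Gamma_0$.

\medskip
The proof occupies Sections 2--5, and Section 6 verifies some routine properties of the boundary norms. Only textbook facts on Sobolev spaces are used without proof.

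\section{Proof of Theorem 1.1}

Throughout, $s$ is large. The constants in $\lesssim$, $\simeq$, $O(\cdot)$, and the quantities $o(1)$ as $s\to\infty$, are uniform in $t$ and in the functions estimated. We write $\|\cdot\|$ and $(\cdot,\cdot)$ for the norm and product of $L^2(Q)$, and omit the index $\Sigma$ in $\bn{g}_p$ and $X(u)$. Since $\tau\ge sT^{-6}$ and $|\tau'|\lesssim\tau^{4/3}$, powers of $\tau$ may be moved across derivatives in our norms.

We first define weights that single out the boundary layer. By (i) and (iii), $-\p_\nu\varphi\gtrsim\tph$ on a compact neighbourhood $\Gamma_1$ of $\overline{\Gamma_0}$ in $\p\Omega$ that does not depend on $t$. Let $r_1\in C^\infty(\overline\Omega)$ be positive in $\Omega$ and equal to $\operatorname{dist}(\cdot,\p\Omega)$ near $\p\Omega$. Let $r_2\in C^\infty(\R^n)$ be nonnegative with zero set $\Gamma_1$. Then $r=\varepsilon(r_1+r_2)$ vanishes exactly on $\Gamma_1$, where $\nabla r=-\varepsilon\nu$. Put
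\[
\varphi_j=\varphi-j\tph\,r,\qquad j=0,1,2,3 .
\]
Fix $\varepsilon>0$ small. Then each $\varphi_j$ satisfies (i) and (iv), equals $\varphi$ on $\Gamma_1$, and for some $r_0>0$
\[
\nabla\varphi_j\cdot\nabla r\gtrsim\tph\quad\text{where }r\le r_0 . \tag{2.1}
\]
In particular $-\p_\nu\varphi_j\gtrsim\tph$ on $\Gamma_1$. Let $\|\cdot\|_{k,j}$ be the norm $\|\cdot\|_k$ with $\varphi_j$ in place of $\varphi$. It decreases as $j$ increases. Finally, fix $\chi\in C^\infty(\overline\Omega)$ equal to $1$ near $\overline{\Gamma_0}$ and to $0$ near $\overline{\p\Omega\setminus\Gamma_1}$.

The theorem will follow from two propositions.

\begin{proposition}
If $\|u\|_{3,0}<\infty$, $u=\p_\nu u=\p_\nu^2u=0$ on $\Sigma$, and $F=Pu$, then
\[
\|\tau^{-1}u\|_{3,0}+\|\tau^{-1/2}Du\|_{2,0}+\|u\|_{3,3}\lesssim\|F\|_{0,0}+\|DF\|_{0,0}. \tag{2.2}
\]
\end{proposition}

\begin{proposition}
If $u$ is as in Theorem 1.1, then
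\[
X(u)\lesssim X_{\widetilde\Sigma}(u)+\|F\|_{1,3}+\bn{F}_{1/2}+o(1)\|\chi u\|_{3,3}. \tag{2.3}
\]
\end{proposition}

The last term on the left of (2.2) is the gain in the layer, and it absorbs the last term of (2.3). The rest of this section contains four elementary lemmata. Lemmata 2.1 and 2.4 hold for each fixed $t$, so they may be multiplied by any power of $\tau$ before integrating in $t$.

\begin{lemma}
For $U(t,\cdot)\in H^1(\Omega)$,
\begin{align*}
\|\tau U\|_{0,j}&\lesssim\|\nabla U\|_{0,j}&&\text{if }U=0\text{ on }\p\Omega\setminus\Gamma_1,\tag{2.4}\\
\|U\|_{1,j}&\lesssim\|DU\|_{0,j}+\|\tau U\|_{0,j}&&\text{if }U=0\text{ on }\p\Omega.\tag{2.5}
\end{align*}
\end{lemma}

\begin{proof}
The integral of $\dv(|U|^2e^{2s\varphi_j}s\nabla\varphi_j)$ over $\Omega$ is nonpositive. Expanding it and using $2|s\nabla\varphi_j|^2+s\Delta\varphi_j\gtrsim\tau^2$ gives (2.4). For (2.5), apply the identity $\int|\nabla f|^2=\int|Df|^2$, valid on $H^1_0(\Omega)$, to $f=e^{s\varphi_j}U$.
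\end{proof}

The next lemma is used only when the memory term is present.

\begin{lemma}
Let $\varphi$ be monotone as in (iv), and let $m\ge0$. Then
\[
\Big\|\tau^{-m}\int_0^t|g|\,dt'\Big\|_{0,j}\le o(1)\|\tau^{-m}g\|_{0,j}. \tag{2.6}
\]
If $Kw=\int_0^tk(t,x,t')w(t',x)\,dt'$ with $k\in C^2(\overline Q\times[-T,T])$, and $w=\nabla w=0$ on $\p\Omega\setminus\Gamma_1$, then
\[
\|\tau^{-m}Kw\|_{2,j}\le o(1)\|\tau^{-m}w\|_{2,j}. \tag{2.7}
\]
\end{lemma}

\begin{proof}
Fix $x$. After conjugation by $\tau^{-m}e^{s\varphi_j}$, the operator in (2.6) has kernel at most $e^{s(\varphi(t,x)-\varphi(t',x))}$ for $t'$ between $0$ and $t$, because $\tph$ increases with $|t|$. By dominated convergence, the Hilbert--Schmidt norm of this majorant is continuous in $x$ and decreases to $0$ as $s\to\infty$. By Dini's theorem the convergence is uniform on $\overline\Omega$. This proves (2.6).

By (2.4), used twice, it suffices in (2.7) to estimate $\nabla^2Kw$ and $\p_tKw$. Both are bounded by a constant times $|w|+|\int_0^t(|w|+|\nabla w|+|\nabla^2w|)\,dt'|$, so (2.6) applies.
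\end{proof}

The gain in the layer comes from the following transport inequality.

\begin{lemma}
Let $\sigma\in\{0,1\}$. Let $V$ be a vector field with $|V|+|\nabla V|\lesssim\tau$, and $V\cdot\nabla r\gtrsim\tau$ where $r\le r_0$. Then, for $w\in H^1(Q)$ with compact support,
\[
\|\tau^2e^{-\tau r}w\|\lesssim\|\sigma\p_tw+V\cdot\nabla w\|+\|\tau^{3/2}w\|. \tag{2.8}
\]
If $\sigma=0$, the same holds for fixed $t$ and $w\in H^1_0(\Omega)$.
\end{lemma}

\begin{proof}
Put $A=\sigma\p_t+V\cdot\nabla$ and $g=\tau^2e^{-2\tau r}$. We have $|\p_tg|+|g\dv V|\lesssim\tau^3$. Also $-V\cdot\nabla g\ge c\tau^4e^{-2\tau r}-C$, since $\tau^4e^{-2\tau r}$ is bounded where $r\ge r_0$. Hence
\[
2(Aw,gw)=-\int(Ag+g\dv V)|w|^2\ge c\|\tau^2e^{-\tau r}w\|^2-C\|\tau^{3/2}w\|^2 .
\]
The left side is at most $2\|Aw\|\,\|\tau^2e^{-\tau r}w\|$.
\end{proof}

\begin{lemma}
For $j\in\{0,1\}$ and $U(t,\cdot)\in H^1_0(\Omega;\R^n)$,
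\[
\|U\|_{1,j+2}\lesssim\|DU\|_{0,j}+\|U\|_{0,j}. \tag{2.9}
\]
\end{lemma}

\begin{proof}
Fix $t$ and take all norms over $\Omega$. We may assume $U\in C_0^\infty(\Omega)$. We first show, for $j\le2$, that
\[
\|U\|_{1,j+1}\lesssim\|DU\|_{0,j}+\|\tau^{1/2}U\|_{0,j}. \tag{2.10}
\]
Put $Z=s\nabla\varphi_j$, $f=e^{s\varphi_j}U$ and $g=e^{s\varphi_j}DU$. With summation over repeated indices,
\[
Z\cdot\nabla f_l+(Z_l\p_kf_k-Z_k\p_lf_k)-|Z|^2f_l
=e^{s\varphi_j}\big(Z_l\p_kU_k+Z_k(\p_kU_l-\p_lU_k)\big)=O(\tau|g|).
\]
Multiply by $Z_i\p_if_l$ and integrate. The third term contributes $O(\tau^3\|f\|^2)$ after an integration by parts. The second contributes
\[
\int Z_iZ_l\big(\p_i(f_l\p_kf_k)-\p_k(f_l\p_if_k)\big)=O(\tau^2\|f\|\,\|\nabla f\|).
\]
By (2.5), $\|\nabla f\|\lesssim\|g\|+\tau\|f\|$. Therefore $\|Z\cdot\nabla f\|\lesssim\tau\|g\|+\tau^{3/2}\|f\|$. Lemma 2.3 with $\sigma=0$, $V=Z$ and $w=f/\tau$ now gives $\|\tau U\|_{0,j+1}\lesssim\|g\|+\tau^{1/2}\|f\|$. With (2.5) this proves (2.10).

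Dividing (2.10) by $\tau^{1/2}$ bounds $\|\tau^{1/2}U\|_{0,j+1}$ by the right side of (2.9). Insert this in (2.10) with $j+1$ in place of $j$.
\end{proof}

\section{Case of zero Cauchy data}

We begin with scalar equations.

\begin{lemma}
Let $\beta\in\{a,b\}$, $\|v\|_{2,0}<\infty$, and $v=\p_\nu v=0$ on $\Sigma$. Then
\begin{gather*}
\|\tau^{-1/2}v\|_{2,0}+\|v\|_{2,1}\lesssim\|(\p_t-\beta\Delta)v\|_{0,0},\tag{3.1}\\
\|\tau^{3/2}v\|_{0,0}\lesssim\|\Delta v\|_{0,0}.\tag{3.2}
\end{gather*}
\end{lemma}

\begin{proof}
Cutting off in time, with cutoffs whose derivatives are $O(\tph^{1/3})$, and approximating, we may assume $v\in C_0^\infty(Q)$.

\emph{Step 1: smoothing the gradient of the weight.} If $\varphi/\tph$ is smooth on $\overline Q$, take $Z=s\nabla\varphi$. In general, let $h=\tau^{-3/5}$, let $\mathbf n$ be a smooth field equal to $-2\nu$ on $\p\Omega$, and let $\kappa\ge0$ be a mollifier supported in the unit ball. Put
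\[
Z(t,x)=s\int(\nabla\varphi)\big(t,x+h\mathbf n(x)+hy\big)\kappa(y)\,dy .
\]
The points at which $\nabla\varphi$ is evaluated lie in $\Omega$. Moving one derivative onto $\kappa$ in the last two bounds, we get from (i)
\[
|Z-s\nabla\varphi|\lesssim\tau^{2/5},\quad|\nabla Z|\lesssim\tau,\quad
|\nabla^2Z|\lesssim\tau^{8/5},\quad|\p_tZ|\lesssim\tau^{4/3}/h=\tau^{29/15}. \tag{3.3}
\]
The form $H(\xi)=\sum\p_jZ_k\,\xi_j\xi_k$ is an average of $s\nabla^2\varphi(\xi,\xi)$, up to $O(\tau h|\xi|^2)$. Condition (ii) is linear in $\nabla^2\varphi$, while $\nabla\varphi/\tph$ and $\nabla\log\beta$ vary by $O(h)$ over the averaging set. So, with $N=Z/|Z|$ and some $c>0$,
\[
H(\xi)+H(N)|\xi|^2+(\xi\cdot\nabla\log\beta)(\xi\cdot Z)\ge2c\tau|\xi|^2 . \tag{3.4}
\]

\emph{Step 2: the weighted identity.} Let $\sigma\in\{0,1\}$, $w=e^{s\varphi}v$, and $I^2=\int_Q(\tau|\nabla w|^2+\tau^3w^2)$. Put
\[
A=\sigma\p_t+2\beta Z\cdot\nabla,\qquad S=-\dv(\beta\nabla\,\cdot\,)-\beta|Z|^2 .
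\]
By (i) and (3.3), $e^{s\varphi}(\sigma\p_t-\beta\Delta)v-(A+S)w$ is $O(\tau^{2/5}|\nabla w|+\tau^{7/5}|w|)$, so its norm is $o(1)I$. Integration by parts gives
\begin{align*}
(Sw,Aw)={}&\int2\beta^2\Big(H(\nabla w)+(\nabla w\cdot\nabla\log\beta)(\nabla w\cdot Z)+H(Z)w^2\Big)\\
&-\int\dv(\beta^2Z)\big(|\nabla w|^2-|Z|^2w^2\big)
+\frac\sigma2\int\big(\p_t(\beta|Z|^2)w^2-\p_t\beta\,|\nabla w|^2\big).
\end{align*}
The last integral is $o(1)I^2$ by (3.3). The function $q=\dv(\beta^2Z)+2\beta^2(H(N)-c\tau)$ satisfies $|q|\lesssim\tau$ and $|\nabla q|\lesssim\tau^{8/5}$. Hence
\[
\int q\big(|\nabla w|^2-|Z|^2w^2\big)=(Sw,qw/\beta)-\int\beta w\nabla(q/\beta)\cdot\nabla w=o(1)\big(\|Sw\|^2+I^2\big).
\]
Add the two identities and use (3.4):
\[
(Sw,Aw)\ge2c\int\beta^2\tau\big(|\nabla w|^2+|Z|^2w^2\big)-o(1)\big(\|Sw\|^2+I^2\big).
\]
Expanding $\|(A+S)w\|^2$, we obtain $\|Aw\|+I\lesssim\|(\sigma\p_t-\beta\Delta)v\|_{0,0}$. Lemma 2.3 applies to $V=2\beta Z$ by (2.1) and (3.3). Thus
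\[
\|\tau^{3/2}v\|_{0,0}+\|\tau^2v\|_{0,1}\lesssim\|(\sigma\p_t-\beta\Delta)v\|_{0,0}. \tag{3.5}
\]
For $\sigma=0$ this contains (3.2).

\emph{Step 3: derivatives.} For compactly supported $f$, integration by parts gives
\[
\|\p_tf\|+\|\nabla^2f\|\lesssim\|(\p_t-\beta\Delta)f\|+\|\nabla f\|,\qquad
\|\tau\nabla f\|^2\le\|\Delta f\|\,\|\tau^2f\| .
\]
With $f=\tau^me^{s\varphi_j}v$ these yield
\[
\|\tau^mv\|_{2,j}\lesssim\|\tau^m(\p_t-\beta\Delta)v\|_{0,j}+\|\tau^{m+2}v\|_{0,j}.
\]
Take $(m,j)=(-\frac12,0)$ and $(m,j)=(0,1)$, and use (3.5) with $\sigma=1$.
\end{proof}

\begin{proof}[Proof of Proposition 2.1]
Let $R$ be the right side of (2.2). Put $d=\dv u$, $\omega_{kj}=\p_ku_j-\p_ju_k$ and $v=Du$. Since $\Delta u_j=\p_jd+\p_k\omega_{kj}$,
\[
\rho^{-1}(L_{\lambda,\mu}u)_j=b\,\p_jd+a\,\p_k\omega_{kj}
+\rho^{-1}\big(2\nabla\mu\cdot\nabla u_j+d\,\p_j\lambda-\omega_{kj}\p_k\mu\big).
\]
The operator $\nabla\mu\cdot\nabla$ commutes with $D$ up to $O(|\nabla u|)$. Therefore
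\[
D(\rho^{-1}L_{\lambda,\mu}u)=B\Delta v+O(e),\qquad B=\operatorname{diag}(b,a,\dots,a),\quad e=|\nabla v|+|\nabla u| .
\]
The same holds for $\rho^{-1}L_{\tilde\lambda,\tilde\mu}$, with a diagonal matrix $\widetilde B(t,x,t')$ of class $C^2$. Set
\[
\hat v=v+Kv,\qquad Kv=\int_0^tB(t,x)^{-1}\widetilde B(t,x,t')\,v(t',x)\,dt' .
\]
Then $\hat v$ has zero Cauchy data. Applying $D\rho^{-1}$ to the equation gives
\[
|(\p_t-B\Delta)\hat v|\lesssim|F|+|DF|+e+\Big|\int_0^te\,dt'\Big| .
\]
Apply (3.1) to each component of $\hat v$. Use (2.6) on the right and (2.7) on the left. The result is
\[
\|\tau^{-1/2}v\|_{2,0}+\|v\|_{2,1}\lesssim R+\|e\|_{0,0}. \tag{3.6}
\]

Next we recover $u$. As $|\Delta u|\lesssim|\nabla v|$, (3.2) for $\tau^{1/2}u$ gives $\|\tau^2u\|_{0,0}\lesssim\|\tau^{-1/2}v\|_{2,0}$. Applying (2.5) in turn to $\tau u$, $\p_ju$ and $\tau^{-1}\p_j\p_ku$ gives the same bound for $\tau\nabla u$, $\nabla^2u$ and $\tau^{-1}\nabla^3u$. The equation and (2.6) then bound $\p_tu$, with an extra term $R$. Finally (2.5) for $\tau^{-1}\p_tu$ bounds $\tau^{-1}\nabla\p_tu$. Altogether
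\[
\|\tau^{-1}u\|_{3,0}\lesssim R+\|\tau^{-1/2}v\|_{2,0}. \tag{3.7}
\]
Since $\|e\|_{0,0}\le o(1)(\|\tau^{-1/2}v\|_{2,0}+\|\tau^{-1}u\|_{3,0})$, the left sides of (3.6) and (3.7) are $\lesssim R$.

It remains to apply Lemma 2.4 with $j=1$ to the fields $\tau^{2-|\alpha|}\p^\alpha u$, $|\alpha|\le2$, all of which vanish on $\Sigma$. This gives
\[
\|u\|_{3,3}\lesssim\|v\|_{2,1}+\|u\|_{2,1}\lesssim\|v\|_{2,1}+\|\tau^{-1}u\|_{3,0}\lesssim R. \qedhere
\]
\end{proof}

\section{Case of constant coefficients in a half-space}

In this section $a,b$ are constants in a fixed compact subset of $(0,\infty)$, $\tau\ge1$ is constant, and $\eta=(\eta',\eta_n)\in\R^n$ satisfies $|\eta|\lesssim\tau$. Points of $\R^n_+$ are written $y=(y',y_n)$. Let $\mathcal F$ be the Fourier transform $(t,y')\mapsto(\xi_0,\xi')$, and put $\Lambda=(\tau^2+|\xi_0|+|\xi'|^2)^{1/2}$. Define
\begin{gather*}
\|w\|^\flat_k=\sum_{|\alpha|\le k}\tau^{k-|\alpha|}\|e^{\eta\cdot y}\p^\alpha w\|_{L^2(\R\times\R^n_+)},\qquad
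\bn{g}^\flat_p=\|\Lambda^p\mathcal F(e^{\eta'\cdot y'}g)\|_{L^2},\\
P_0=\p_t-a\Delta-(b-a)\nabla\dv .
\end{gather*}

\begin{lemma}
Suppose $\eta_n\gtrsim\tau$. If $u$ has bounded support, $\|u\|_3^\flat<\infty$, $u=0$ on $\{y_n=0\}$, and $F=P_0u$, then
\[
\bn{\p_nu}^\flat_{3/2}+\bn{\p_n^2u}^\flat_{1/2}\lesssim\|F\|_1^\flat+\bn{F}^\flat_{1/2}. \tag{4.1}
\]
\end{lemma}

\begin{proof}
Multiply by $e^{\eta'\cdot y'}$, apply $\mathcal F$, and fix $(\xi_0,\xi')$. We keep the same letters for the resulting functions of $y_n$, and write $\p=\p_n$. The gradient becomes $(i\zeta,\p)$, where $\zeta=\xi'+i\eta'$. For $\beta\in\{a,b\}$ let
\[
\omega_\beta^2=\textstyle\sum_j\zeta_j^2+i\xi_0/\beta,\qquad\re\omega_\beta\ge0 .
\]
Then
\[
|\omega_\beta|\lesssim\Lambda,\qquad\re\omega_\beta+\eta_n\gtrsim\Lambda . \tag{4.2}
\]
The second bound is clear if $\Lambda\lesssim\tau$. If $\Lambda/\tau$ is large, then $\omega_\beta^2=|\xi'|^2+i\xi_0/\beta+O(\tau\Lambda)$ has modulus $\simeq\Lambda^2$ and argument in $[-\frac{2\pi}3,\frac{2\pi}3]$, so $\re\omega_\beta\gtrsim\Lambda$.

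With $d=\dv u$ and $m=(\omega_b+\p)d$, the system and its divergence read
\[
a(\omega_a^2-\p^2)u=F+(b-a)(i\zeta,\p)d,\qquad b(\omega_b-\p)m=\dv F. \tag{4.3}
\]
Write $|g|_*=\|e^{\eta_ny_n}g\|_{L^2(0,\infty)}$. For $g\in H^1(0,\infty)$ with bounded support and any complex $\omega$, integrating $(\omega g-\p g)\bar g\,e^{2\eta_ny_n}$ by parts gives
\[
(\re\omega+\eta_n)|g|_*\le|(\omega-\p)g|_* . \tag{4.4}
\]
Let $\mathcal Lg=\int_0^\infty e^{-\omega_ay_n}g\,dy_n$. By (4.2), $|\mathcal Lg|\lesssim\Lambda^{-1/2}|g|_*$. Put
\[
M=|\dv F|_*+|\p F|_*+\tau|F|_*+\Lambda^{1/2}|F(0)| .
\]
We have $|m|_*\lesssim\Lambda^{-1}M$ by (4.2)--(4.4). An integration by parts gives $(\omega_a+\eta_n)\mathcal LF=F(0)+\mathcal L(\p F+\eta_nF)$. Hence
\[
|\mathcal LF|+|\mathcal Lm|\lesssim\Lambda^{-3/2}M. \tag{4.5}
\]

Apply $\mathcal L$ to the first equation of (4.3). Since $u(0)=0$ and $d(0)=\p u_n(0)$,
\[
a\,\p u_j(0)=\mathcal LF_j+(b-a)i\zeta_j\mathcal Ld\quad(j<n),\qquad
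b\,d(0)=\mathcal LF_n+(b-a)\omega_a\mathcal Ld . \tag{4.6}
\]
Also $\mathcal Lm=(\omega_a+\omega_b)\mathcal Ld-d(0)$. Eliminating $d(0)$ gives
\[
(a\omega_a+b\omega_b)\mathcal Ld=\mathcal LF_n+b\,\mathcal Lm . \tag{4.7}
\]
We claim that $\Lambda|\mathcal Ld|\lesssim\Lambda^{-3/2}M$.

If $\re\omega_b\ge\eta_n/2$, then $\re(a\omega_a+b\omega_b)\gtrsim\Lambda$ by (4.2), and the claim follows from (4.7) and (4.5). If $\re\omega_b<\eta_n/2$, then $\Lambda\lesssim\eta_n$ by (4.2). Now (4.4) with $\omega=-\omega_b$ gives $\Lambda|d|_*\lesssim|m|_*\lesssim\Lambda^{-1}M$, and the claim follows again.

By (4.5) and (4.6), $\Lambda^{3/2}|\p u(0)|\lesssim M$. The first equation of (4.3) at $y_n=0$ gives $|\p^2u(0)|\lesssim|F(0)|+\Lambda|\p u(0)|$, so $\Lambda^{1/2}|\p^2u(0)|\lesssim M$. Square these bounds and integrate in $(\xi_0,\xi')$.
\end{proof}

\noindent{\bf Remark.} If one works with $\dv u$ and $\rot u$ alone, one meets the determinant $\omega_a\omega_b-\sum\zeta_j^2$. Multiplied by $b-a$, it equals $(\omega_a-\omega_b)(a\omega_a+b\omega_b)$. The first factor vanishes when $\xi_0=0$, and keeping the equation for $u$ removes it. The second is the factor in (4.7). It can be small only when (4.4) already controls $d$, which is why no restriction on $\eta'$ is needed.

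\section{End of the proof}

We cover $\Sigma$ by patches on which $s\varphi_j$ is affine up to a bounded error. Choose a real $\theta\in C_0^\infty(-1,1)$ with $\sum_{k\in\mathbb Z}\theta(\cdot-k)^2=1$. Put $\theta_k(t)=\theta(\int_0^t\tau^{3/2}dt'-k)$. Define $t_k$ by $\int_0^{t_k}\tau^{3/2}dt'=k$, and let $\tau_k=\tau(t_k)$. Since $(\tau^{-3/2})'=o(1)$, we have $\tau\simeq\tau_k$ for $|t-t_k|\lesssim\tau_k^{-3/2}$, and $\theta_k$ is supported in such an interval.

For each $k$ take a maximal $\tau_k^{-1/2}$-separated set of points $x_{ki}\in\p\Omega$. Take real functions $\psi_{ki}$ supported in $\{|x-x_{ki}|\le2\tau_k^{-1/2}\}$ and constant along normals near $\p\Omega$, with $\sum_i\psi_{ki}^2=1$ on $\p\Omega$ and $|\nabla^m\psi_{ki}|\lesssim\tau_k^{m/2}$. For $\iota=(k,i)$ write $t_\iota=t_k$, $\tau_\iota=\tau_k$, $x_\iota=x_{ki}$ and $\chi_\iota=\theta_k\psi_{ki}$. Then
\[
\sum_\iota\chi_\iota^2=1\text{ on }\Sigma,\qquad|\p^\alpha\chi_\iota|\lesssim\tau^{|\alpha|-1/2}\quad(1\le|\alpha|\le4). \tag{5.1}
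\]
For a large fixed $C_0$, the patch
\[
U_\iota=\{(t,x)\in\R\times\overline\Omega:\ |t-t_\iota|<C_0\tau_\iota^{-3/2},\ |x-x_\iota|<C_0\tau_\iota^{-1/2}\}
\]
contains the support of $\chi_\iota$ in its concentric half. The patches have bounded overlap. All constants below are uniform in $\iota$.

On $U_\iota$ we apply a rigid motion, to points and to vector fields, so that $x_\iota=0$ and $\nu(x_\iota)=-e_n$. This preserves the form of (1.1). Let $y_n$ be the distance to $\p\Omega$, and let $y'$ be the first $n-1$ coordinates of the nearest boundary point. Then $\p y/\p x=I+O(\tau^{-1/2})$, and $\p_\nu^m=(-\p_{y_n})^m$ on $\Sigma$.

The following properties of the norms are proved in the Appendix.

\begin{lemma}
Let $p\in\{\frac12,\frac32\}$.
\begin{enumerate}
\item[(a)] $\bn{g}_p^2\simeq\sum_\iota\bn{\chi_\iota g}_p^2$.
\item[(b)] If $|c|+\tau^{-1}|\nabla c|+\tau^{-2}|\p_tc|\lesssim1$, then $\bn{cg}_{1/2}\lesssim\bn{g}_{1/2}$.
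\item[(c)] Suppose $\varphi_j=\varphi$ on $U_\iota\cap\Sigma$. Form the norms of Section 4 with $\tau=\tau_\iota$ and $\eta=s\nabla\varphi_j(t_\iota,x_\iota)$, and let $E=e^{s\varphi_j(t_\iota,x_\iota)}$. For functions supported in $U_\iota$ and $k\le3$,
\[
\|w\|_{k,j}\simeq E\|w\|_k^\flat,\qquad\bn{g}_p\simeq E\bn{g}_p^\flat,\qquad
\bn{\nabla w}_{1/2}+\bn{\tau w}_{1/2}\lesssim\|w\|_{2,j}.
\]
\item[(d)] If $\bn{g_1}_{3/2}+\bn{g_2}_{1/2}<\infty$, there is $G$ with $G=0$, $\p_\nu G=g_1$, $\p_\nu^2G=g_2$ on $\Sigma$ and $\|G\|_{3,0}\lesssim\bn{g_1}_{3/2}+\bn{g_2}_{1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}[Proof of Proposition 2.2]
Since $\chi_\iota$ is constant along normals, (a) gives $X(u)^2\simeq\sum_\iota X(\chi_\iota u)^2$. Call $\iota$ \emph{hidden} if $\chi=1$ on $U_\iota$. For large $s$, the other patches avoid a fixed neighbourhood of $\overline{\Gamma_0}$. Hence some fixed smooth $\chi'(x)$, vanishing near $\overline{\Gamma_0}$, equals $1$ on all of them. By (a) for $\chi'\p_\nu u$ and $\chi'\p_\nu^2u$, their total contribution is $\lesssim X_{\widetilde\Sigma}(u)^2$.

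Let $\iota$ be hidden. Then $U_\iota\cap\Sigma$ lies over $\Gamma_1$, so (c) applies with $j=3$, and $\eta_n\gtrsim\tau_\iota$ by (2.1). Let $P_0$ be the operator of Section 4 in the variables $y$, with $a,b$ frozen at $(t_\iota,x_\iota)$. Write $[f]=\|f\|_{1,3}+\bn{f}_{1/2}$. Lemma 4.1 and (c) give
\[
X(\chi_\iota u)\lesssim[P_0(\chi_\iota u)] . \tag{5.2}
\]
On $U_\iota$ the memory integral in (1.1) equals $\dv\Theta$, where
\[
\Theta=\int_0^t\Big(\tilde\lambda\dv(\chi u)I+\tilde\mu\big(\nabla(\chi u)+\nabla(\chi u)^T\big)\Big)dt' .
\]
By (2.7), $\|\Theta\|_{2,3}\le o(1)\|\chi u\|_{3,3}$.

The second order coefficients of $\p_t-\rho^{-1}L_{\lambda,\mu}-P_0$ are Lipschitz and vanish at $(t_\iota,x_\iota)$, so they are $O(\tau^{-1/2})$ on $U_\iota$. Its first order coefficients are of class $C^1$. Together with (5.1), this gives
\[
P_0(\chi_\iota u)=\chi_\iota\rho^{-1}(F+\dv\Theta)
+\tau_\iota^{-1/2}\sum_{|\alpha'|\le2}c_{\alpha'}\,\tau^{2-|\alpha'|}\p_x^{\alpha'}u,
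\]
where the matrices $c_{\alpha'}$ satisfy the bound in (b) and are supported in $\operatorname{supp}\chi_\iota$.

For any such $c$ and any $W$, cut $W$ off to $U_\iota$ and use (b) and (c). This yields
\[
[c\nabla W]+[c\tau W]\lesssim\|W\|_{2,3;\iota},
\]
where the index $\iota$ restricts the integration to $U_\iota$. Take $W=\Theta$, $\nabla u$ and $\tau u$. Then (5.2) becomes
\[
X(\chi_\iota u)\lesssim\|F\|_{1,3;\iota}+\bn{\chi_\iota F}_{1/2}+\|\Theta\|_{2,3;\iota}+\tau_\iota^{-1/2}\|\chi u\|_{3,3;\iota}.
\]
Square and sum over the hidden $\iota$, using (a) and the bounded overlap.
\end{proof}

\begin{proof}[Completion of the proof of Theorem 1.1]
Put $Y=\|F\|_0+\|DF\|_0+\bn{F}_{1/2}$. We may assume that $Y$ and $X_{\widetilde\Sigma}(u)$ are finite.

By (1.1), $F\in L^2(-T,T;H^1(\Omega))$. Apply (d) to $(g_1,g_2)=(0,F|_\Sigma)$ and take the second derivative of the resulting function along a smooth extension of $\nu$. This gives $F_1$ with $F_1=F$ on $\Sigma$ and $\|F_1\|_{1,0}\lesssim Y$. Lemma 2.4 for $F-F_1$ shows that $\|F\|_{1,3}\lesssim Y$. So Proposition 2.2 reads
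\[
X(u)\lesssim Y+X_{\widetilde\Sigma}(u)+o(1)\|\chi u\|_{3,3}. \tag{5.3}
\]
By (2.4), $\|\chi u\|_{3,3}\lesssim\|\nabla^3(\chi u)\|_{0,3}+\|\nabla\p_t(\chi u)\|_{0,3}$, which is finite because $\varphi_3<0$. Hence $X(u)<\infty$.

Let $G$ be given by (d) for $(g_1,g_2)=(\p_\nu u,\p_\nu^2u)$, so that $\|G\|_{3,0}\lesssim X(u)$. The function $u-G$ vanishes on $\Sigma$ together with its first two normal derivatives, and $\|u-G\|_{3,0}<\infty$ by (2.4) again. By (2.6), $\|PG\|_0+\|\nabla PG\|_0\lesssim X(u)$. Proposition 2.1 for $u-G$ therefore gives
\[
\|\tau^{-1}u\|_3+\|\tau^{-1/2}Du\|_2+\|u\|_{3,3}\lesssim Y+X(u). \tag{5.4}
\]
Insert (5.4) in (5.3) and absorb the term $o(1)X(u)$. We get $X(u)\lesssim Y+X_{\widetilde\Sigma}(u)$. Together with (5.4), this is (1.3).
\end{proof}

\section{Appendix}

We prove Lemma 5.1. We use the standard interpolation theorem \cite[Chapter 1]{LM} in the following form. Let $A_1,A_2$ be self-adjoint operators on Hilbert spaces with $A_1,A_2\ge1$. If a linear map $\mathcal T$ satisfies $\|A_2^p\mathcal Tf\|\le C\|A_1^pf\|$ for $p=0$ and $p=p_1$, then it does so for $0<p<p_1$, with the same $C$.

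\emph{Localization in time.} Let $f=e^{s\varphi}g$. All parts of $\bn{g}_p^2$ split exactly under the partition $\sum\theta_k^2=1$, except the seminorm
\[
J(f)=\iint\|f(t)-f(t')\|^2_{L^2(\p\Omega)}\,|t-t'|^{-1-p}\,dt\,dt' .
\]
For this one we use the localization formula familiar from \cite{LY}:
\[
\sum_kJ(\theta_kf)-J(f)=\iint\frac{\sum_k(\theta_k(t)-\theta_k(t'))^2}{|t-t'|^{1+p}}\,\big(f(t),f(t')\big)_{L^2(\p\Omega)}\,dt\,dt' .
\]
The numerator is symmetric in $(t,t')$ and is $\lesssim\min(1,\tau(t)^3|t-t'|^2)$. So the right side is $O(\|\tau^{3p/4}f\|^2_{L^2(\Sigma)})=o(1)\bn{g}_p^2$. Hence $\bn{g}_p^2\simeq\sum_k\bn{\theta_kg}_p^2$.

\emph{Proof of (a) and (b).} Let $g$ be supported where $|t-t_k|\lesssim\tau_k^{-3/2}$. Extending $f$ by zero to $t\in\R$ changes $J(f)$ by $O(\int(T-|t|)^{-p}|f|^2)=o(1)\bn{g}_p^2$. Thus
\[
\bn{g}_p\simeq\|(\tau_k^2+|\p_t|-\Delta_{\p\Omega})^{p/2}f\|_{L^2(\R\times\p\Omega)}. \tag{6.1}
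\]
For $p=2$ the right side is equivalent to $\sum_{|\alpha|\le2}\tau_k^{2-|\alpha|}\|\p^\alpha f\|_{L^2}$, with tangential derivatives. By the Leibniz rule and the bounded overlap, the maps $f\mapsto(\psi_{ki}f)_i$ and $(f_i)_i\mapsto\sum_i\psi_{ki}f_i$ are uniformly bounded for $p=0$ and $p=2$, with the $\ell^2$ norm in $i$. By interpolation they are bounded for $0<p<2$. Their composition is the identity, so (a) follows.

In the same way, the norms (6.1) are respected by the change of coordinates on a patch and by multipliers $c$ with $|\p^\alpha c|\lesssim\tau_k^{|\alpha|}$ for $|\alpha|\le2$. For $p=\frac12$ we may instead interpolate between $L^2$ and $H^1$, separately in $t$ and in $x$. This needs only first derivatives of $c$ and gives (b).

\emph{Proof of (c).} Put $q=s\varphi_j-\log E-\eta\cdot y$. By (i) and Taylor's formula, on any fixed dilate of $U_\iota$,
\[
|q|\lesssim\tau^{4/3}\tau^{-3/2}+\tau\cdot\tau^{-1}\lesssim1,\qquad
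|\nabla q|+|\nabla^2q|\lesssim\tau,\qquad|\p_tq|\lesssim\tau^{4/3}.
\]
So $e^{\pm q}$, cut off to that dilate, are multipliers of the kind just described. This proves the two equivalences. The trace inequality follows from them, from Plancherel's theorem, and from the one-dimensional inequality
\[
\Lambda^3|f(0)|^2+\Lambda|f'(0)|^2\lesssim\int_0^\infty\big(|f''|^2+\Lambda^4|f|^2\big)\,dy_n
\]
applied to $f=\mathcal F(e^{\eta\cdot y}w)$.

\emph{Proof of (d).} On each patch use (c) with $j=0$. Put
\[
h_1=-\mathcal F(e^{\eta'\cdot y'}\chi_\iota g_1),\qquad h_2=\mathcal F(e^{\eta'\cdot y'}\chi_\iota g_2)+2\eta_nh_1,
\]
and define $G_\iota$ by
\[
\mathcal F(e^{\eta\cdot y}G_\iota)=\big(y_nh_1+y_n^2(\tfrac12h_2+\Lambda h_1)\big)e^{-\Lambda y_n}.
\]
At $y_n=0$ we have $G_\iota=0$, $-\p_nG_\iota=\chi_\iota g_1$ and $\p_n^2G_\iota=\chi_\iota g_2$. Integration in $y_n$ gives
\[
\|G_\iota\|_3^\flat\lesssim\bn{\chi_\iota g_1}^\flat_{3/2}+\bn{\chi_\iota g_2}^\flat_{1/2}.
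\]
The function $G=\sum_\iota\chi_\iota G_\iota$ has the required traces, because the $\chi_\iota$ are constant along normals and $\sum\chi_\iota^2=1$ on $\Sigma$. Its norm is bounded as claimed by (5.1), (c), (a) and the bounded overlap. \qed

\end{document}
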